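\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\QQ}{{\mathbb Q}}

\title[Recovering Arbitrary Networks]{Recovering Arbitrary Phylogenetic Networks from Inter-taxa Distance Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phylogenetic networks are leaf-labelled directed acyclic graphs that model evolution in the presence of hybridisation and lateral gene transfer. The known theorems that recover a network from inter-taxa distances apply to special classes, such as normal networks, tree-child networks, and networks of low level. We remove the restriction on the topology. Every network with an outgroup, generic edge weights, and generic inheritance probabilities is determined by the distributions of its pairwise distances, up to an equivalence that preserves the displayed trees and so cannot be avoided. The proof is constructive. These distributions can have exponentially many atoms, but we show that $O(h\log h)$ moments of each are enough, where $h$ is the largest number of reticulations above a taxon, and that $h$ moments are not. Consequently, networks of every class and level are generically identifiable, up to this equivalence, from pairwise mismatch counts on Jukes--Cantor loci of $O(h\log h)$ sites.
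\end{abstract}

\maketitle

\section{Introduction}

A weighted phylogenetic tree can be recovered from the distances between its leaves~\cite{bun74}. This fact, the Tree-Metric Theorem, justifies distance methods for inferring trees. It applies to sequence data because the distances can be estimated by comparing two sequences at a time. When hybridisation or lateral gene transfer has occurred, the tree is replaced by a phylogenetic network, and two taxa may be joined by exponentially many paths. Bordewich, Huber, Moulton, and Semple~\cite{bhms} showed that, for normal networks with one of two special kinds of weighting, essentially one number for each pair of taxa is enough. This leaves two basic questions. Which networks can be recovered from distances at all? And can this be done from a small number of quantities that are estimable from sequences?

We answer both questions for networks with an outgroup and generic parameters. In a network, the distance between two taxa depends on the tree that a locus happens to follow, so it is a random variable. Our first theorem says that the distributions of these variables, taken one pair at a time, determine the network as completely as its displayed trees do. No assumption is made on level, on vertex degrees, or on the arrangement of the reticulations. Our second theorem replaces each distribution by $O(h\log h)$ moments, where $h$ is the largest number of reticulations above a taxon. The bound does not involve the number of taxa and is optimal up to the logarithm. Under the Jukes--Cantor model, the first $m$ moments are exactly what is learnt by counting mismatches between two taxa at loci of $m$ sites.

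Among earlier results, tree-child networks are determined by their multi-sets of distances if they are unweighted~\cite{bs16}, or have an outgroup and a reticulation-pair weighting~\cite{bst18}, and by their sets of distances if they are equidistant~\cite{bt16}. For unrooted networks there are positive results up to level two~\cite{hub22,imm20}. Average distances determine most features of a level-1 network, but fail at level two~\cite{xa23}. From single sites, level-1 networks are identifiable, apart from their triangles, under the Jukes--Cantor and Kimura models~\cite{bri26,gro21}, as are triangle-free strongly tree-child level-2 networks under the Jukes--Cantor model~\cite{eng25}. Results at unbounded level include those for tree-child networks under a model of recombination along a sequence~\cite{fm18}, and for certain galled tree-child networks from gene tree quartets~\cite{all25}.

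The closest result for arbitrary networks is that of Pardi and Scornavacca~\cite{ps15}. They introduced a canonical form, which we adopt, and proved that it is determined by the set of weighted displayed trees, provided certain paths have different lengths. Their input consists of whole trees, of which there can be exponentially many. Pairwise data do not say which distances belong to the same tree, and the classical theory of moments asks for twice as many moments as there are paths. These are the two difficulties overcome here.

Three ideas are borrowed from other areas. Genericity is used to identify unlabelled path lengths in distance geometry~\cite{gki24}. Bounding the number of observations in terms of the number of parameters is familiar from control theory~\cite{son02}, and our way of doing so uses the chains of field degrees of difference algebra~\cite{coh65}. Lemma~\ref{separate} is a tangent-space argument of the kind used for secant varieties~\cite{cc02}. The precise statements follow in the next section.

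\section{Main Results}

Let $X$ be a set of $n\ge 2$ taxa, and let $r$ be a further taxon. A \emph{network on $X$ with outgroup $r$} is a finite directed acyclic graph $\cN$, with parallel edges allowed, such that
\begin{enumerate}[(i)]
\item $r$ is the only vertex of in-degree zero, and it has out-degree one; and
\item the vertices of out-degree zero, called \emph{leaves}, are the elements of $X$.
\end{enumerate}
A rooted network in which $r$ is a child of the root takes this form when the root and its two edges are replaced by one edge leaving $r$. We write $x\cdots$ and $y\cdots$ for nothing other than taxa only when this is stated; all networks below have the same $X$ and $r$ unless others are specified.

A vertex of in-degree at least two is a \emph{reticulation}, and the edges entering it are \emph{reticulation edges}. We count a reticulation of in-degree $j$ with multiplicity $j-1$. Let $k(\cN)$ be the number of reticulations of $\cN$, and let $h(\cN)$ be the largest number of reticulations among the ancestors of one leaf, the leaf included. Thus $h(\cN)\le k(\cN)$.

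A network is \emph{binary} if it has no parallel edges, its leaves have in-degree one, and every vertex outside $X\cup\{r\}$ has degree three. A binary network is \emph{stack-free} if no reticulation is a parent of another. The stack-free networks include all normal, tree-child, and reticulation-visible networks, and their size is not bounded in terms of $n$.

A \emph{weighted network} $(\cN,w,\gamma)$ has a weight $w(e)\ge 0$ and an inheritance probability $\gamma(e)\ge 0$ on each edge $e$. The probabilities of the edges entering any vertex other than $r$ sum to one. Put
$$\lambda(e)=\exp(-4w(e)/3).$$
We call $(\cN,w,\gamma)$ \emph{generic} if the numbers $\lambda(e)$ and $\gamma(e)$ are algebraically independent over $\QQ$, after one probability has been omitted at each vertex other than $r$. For every $\cN$, almost all choices of $w$ and $\gamma$ are generic.

The \emph{random displayed tree} is obtained by letting each vertex other than $r$, independently, keep one entering edge, chosen according to $\gamma$. For distinct $x,y\in X\cup\{r\}$, let $d(x,y)$ be the distance between $x$ and $y$ in this tree, and let $\cD_{x,y}$ be its distribution. The \emph{distribution matrix} $\cD$ has entries $\cD_{x,y}$, and $|\cD|$ denotes its total number of atoms. So $\cD$ is the multi-set distance matrix of~\cite{bhms,bst18}, with each length accompanied by its frequency.

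Some features of a network have no effect on its displayed trees~\cite{ps15,sul25}. Call a vertex $v$ a \emph{fork} if there are directed paths from $v$ to two distinct leaves that share only $v$. The forks, the leaves, and $r$ are the \emph{canonical vertices}. The \emph{canonical form} $\cN^c$ has these as its vertices. It has one edge from $u$ to $v$ for each directed path of $\cN$ from $u$ to $v$ with no canonical vertex in its interior. The weight of this edge is the sum of the weights on the path, and its probability is the product of the probabilities.

Two weighted networks are \emph{equivalent} if their canonical forms are isomorphic by a map preserving taxa, weights, and probabilities. Equivalent networks have the same distribution of weighted displayed trees (Lemma~\ref{funnel}), so no data generated along these trees can separate them. For stack-free networks, equivalence only allows weight to be moved between the edge leaving a reticulation and the two edges entering it, as in~\cite{bhms}.

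For comparison, here is the result that motivated this paper.

\begin{theorem}[\cite{bhms}]
Among equidistant normal networks, a network is determined up to equivalence by its shortest inter-taxa distances. Among normal networks with an outgroup in which the two edges entering each reticulation have equal weight, the same holds once the longest distances from the outgroup are also given. In both cases the network can be found in $O(n^3)$ time.
\end{theorem}

Our first theorem applies to all networks.

\begin{theorem}\label{main1}
Two generic weighted networks with the same distribution matrix $\cD$ are equivalent. Their canonical form can be computed from $\cD$ using $O(|\cD|^2\log|\cD|)$ arithmetic operations and comparisons.
\end{theorem}

The size of $\cD$ can be exponential in the size of the network. To replace it by a small amount of data, define, for each integer $j\ge 1$,
$$M_j(x,y)={\mathbb E}\bigl[e^{-4j\,d(x,y)/3}\bigr]\qquad\text{and}\qquad d_j(x,y)=-\frac{3}{4j}\log M_j(x,y).$$
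Let $D_j$ be the matrix with entries $d_j(x,y)$. The matrix $D_1$ is the usual Jukes--Cantor distance matrix. If all inheritance probabilities are positive, then $D_j$ decreases to the matrix of shortest distances as $j\to\infty$. Thus~\cite{bhms} uses the limit of the sequence $D_1,D_2,\ldots$, whereas our second theorem uses its first terms. Put
$$m(h)=\lceil 24(h+1)\log_2(12h+4)\rceil.$$

\begin{theorem}\label{main2}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $(\cN,w,\gamma)$ be a generic weighted network, and let $m\ge m(h(\cN))$. Every generic weighted network, of whatever size, with the same matrices $D_1,\ldots,D_m$ is equivalent to $(\cN,w,\gamma)$.
\item For every $h\ge 1$, there is a network $\cN$ with $h(\cN)=h$ that has two inequivalent generic weightings with the same matrices $D_1,\ldots,D_h$.
\end{enumerate}
\end{theorem}

For stack-free networks, the competing network need not be generic.

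\begin{corollary}\label{stack}
Let $(\cN,w,\gamma)$ be a generic weighted stack-free network, and let $m\ge m(h(\cN))$. Let $(\cN',w',\gamma')$ be any weighted network with $k(\cN')\le k(\cN)$ and the same matrices $D_1,\ldots,D_m$. Then the two are equivalent. If $\cN'$ is binary, then it is isomorphic to $\cN$.
\end{corollary}

These results apply directly to sequences. Suppose that each locus follows one random displayed tree, and that its $m$ sites evolve independently on that tree under the Jukes--Cantor model. Given the tree, the number $Z$ of sites at which $x$ and $y$ differ is binomial with parameter $p=\frac34(1-e^{-4d(x,y)/3})$. Since ${\mathbb E}\binom{Z}{j}=\binom{m}{j}{\mathbb E}[p^j]$, the distribution of $Z$ and the numbers $M_1(x,y),\ldots,M_m(x,y)$ determine each other. So Theorem~\ref{main2} says that \emph{every network is generically identifiable, up to equivalence, from pairwise mismatch counts on loci of $O(h\log h)$ sites}. The same holds for any stationary reversible model with a known rate matrix: an eigenfunction of that matrix yields the moments, with $4/3$ replaced by another positive constant.

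Neither the frequencies nor genericity can be dropped. Consider the network with edges
$$(r,v_0),\ (v_0,v_1),\ (v_1,x),\ (v_0,y),\ (v_1,y).$$
The weightings $(2,4,4,5,7)$ and $(3,2,5,4,8)$ give the same multi-sets of distances, and every weighting near the first has such a partner. If both inheritance probabilities at $y$ are $\frac12$, they also give the same distribution matrix. Furthermore, if all paths from $r$ to $X$ have the same length, then exchanging the labels $x$ and $y$ does not change $\cD$. In particular, equidistant networks lie in the exceptional set. Note also that the model has no incomplete lineage sorting, and that we do not give an efficient algorithm for passing from $D_1,\ldots,D_m$ to the network.

Section~\ref{prelim} collects three lemmas about paths. Theorem~\ref{main1} is proved in Section~\ref{proof1}, and Theorem~\ref{main2} and its corollary are proved in Section~\ref{proof2}.

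\section{Preliminaries}\label{prelim}

We identify a path with its set of edges. For a set $A$ of edges, $w(A)$ is the sum of its weights, while $\gamma(A)$ and $\lambda(A)$ are the corresponding products. A \emph{root path} is a directed path starting at $r$. For every vertex $v$, the numbers $\gamma(S)$, over all root paths $S$ to $v$, sum to one.

An \emph{up-down path} joining distinct leaves $x$ and $y$ is a pair $U=(Q,Q')$ of directed paths, from a common vertex $v$ to $x$ and to $y$, that share only $v$. The vertex $v$ is the \emph{peak} of $U$. Thus the forks are exactly the peaks of up-down paths.

The distribution $\cD_{r,x}$ gives mass $\gamma(P)$ to $w(P)$ for each root path $P$ to $x$. Likewise, $\cD_{x,y}$ gives mass $\gamma(U)$ to $w(U)$ for each up-down path $U$ joining $x$ and $y$. In a generic weighted network all weights and probabilities are positive, and the weights are linearly independent over $\QQ$. Different paths then have different weights, so we may identify the atoms of $\cD$ with paths. Of course, $\cD$ gives only the weight and probability of each path, and not its edges.

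\begin{lemma}\label{funnel}
If $u$ is not a canonical vertex, then all directed paths from $u$ to $X$ have the same first canonical vertex. Consequently, $\cN$ and $\cN^c$ have corresponding up-down paths, and their random displayed trees, restricted to $X\cup\{r\}$, have the same distribution as weighted trees.
\end{lemma}

\begin{proof}
Since $u$ is not a fork, Menger's theorem gives a vertex $u'\neq u$ on every directed path from $u$ to $X$. A vertex strictly between $u$ and $u'$ has the same property with respect to $u'$, so it is not canonical. If $u'$ is canonical, it is the required vertex. Otherwise, repeat the argument with $u'$.

It follows that two paths of $\cN$ representing edges of $\cN^c$ with different heads have no interior vertex in common. This gives the correspondence between up-down paths. It also shows that, when the kept edges are traced back from each canonical vertex to the preceding one, different canonical vertices use disjoint sets of random choices. Hence they select entering edges of $\cN^c$ independently and with the stated probabilities.
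\end{proof}

\begin{lemma}\label{firstedge}
Every edge $e$ of $\cN^c$ leaving a fork $v$ lies on an up-down path with peak $v$.
\end{lemma}

\begin{proof}
Let $(Q,Q')$ be an up-down path of $\cN^c$ with peak $v$. Follow a directed path beginning with $e$ until it meets $Q$ or $Q'$, or else ends at a leaf. By symmetry, assume that it has not met $Q'$. If it has met $Q$, continue along $Q$. The resulting path and $Q'$ form the required up-down path.
\end{proof}

The next lemma shows how probabilities reveal which paths lie in a common displayed tree. Write $\QQ(\gamma)$ for the field generated by the inheritance probabilities.

\begin{lemma}\label{parity}
In a generic weighted network, let $P$ and $P'$ be root paths to distinct leaves $x$ and $y$, and let $U=(Q,Q')$ be an up-down path joining $x$ and $y$. If $\gamma(P)\gamma(P')\gamma(U)$ is a square in $\QQ(\gamma)$, then $P=SQ$ and $P'=SQ'$ for some root path $S$ to the peak of $U$.
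\end{lemma}

\begin{proof}
As polynomials in the free probabilities, the $\gamma(e)$ for reticulation edges $e$ are irreducible, and no two are proportional. So each reticulation edge lies in an even number of $P$, $P'$, and $U$. Therefore the symmetric difference $P\triangle P'\triangle U$ contains no reticulation edge, and hence is a forest. All its vertices have even degree, so it is empty. That is, $P\triangle P'=U$.

Let $S$ be the longest common initial segment of $P$ and $P'$. The two edges that follow $S$ both belong to $U$, so $S$ ends at the peak of $U$. If $P$ and $P'$ met again, then the first vertex at which they did so would be entered by two edges of $U$, which is impossible. Hence the remainders of $P$ and $P'$ are $Q$ and $Q'$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

In this section $(\cN,w,\gamma)$ is generic. We first turn Lemma~\ref{parity} into a test that uses only the numbers in $\cD$. Fix distinct leaves $x$ and $y$. For a real number $\delta$, let $\cM_\delta$ be the set of pairs $(P,P')$ of root paths to $x$ and $y$, respectively, with $w(P)-w(P')=\delta$. Put
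$$A_\delta=\sum_{(P,P')\in\cM_\delta}\gamma(P)\qquad\text{and}\qquad B_\delta=\sum_{(P,P')\in\cM_\delta}\gamma(P').$$
These can be computed from $\cD_{r,x}$ and $\cD_{r,y}$.

\begin{lemma}\label{match}
Let $U=(Q,Q')$ be an up-down path joining $x$ and $y$, with peak $v$. There is exactly one $\delta$ such that $A_\delta B_\delta=\gamma(U)$. For this $\delta$, the set $\cM_\delta$ consists of the pairs $(P,P')=(SQ,SQ')$, where $S$ is a root path to $v$. Moreover,
\begin{equation}\label{stem}
w(S)=\tfrac12\bigl(w(P)+w(P')-w(U)\bigr)\qquad\text{and}\qquad\gamma(S)=\gamma(P)/A_\delta.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\cM_\delta$ is non-empty. As the weights are linearly independent, the edge sets $R=P-P'$ and $R'=P'-P$ are the same for all $(P,P')\in\cM_\delta$. Thus $A_\delta=\gamma(R)C$ and $B_\delta=\gamma(R')C$, where
$$C=\sum_{(P,P')\in\cM_\delta}\gamma(P\cap P').$$
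If $A_\delta B_\delta=\gamma(U)$, then, for each $(P,P')\in\cM_\delta$,
$$\gamma(P)\gamma(P')\gamma(U)=\bigl(\gamma(R)\gamma(R')\gamma(P\cap P')C\bigr)^2.$$
By Lemma~\ref{parity}, $(P,P')=(SQ,SQ')$ for some $S$, and so $\delta=w(Q)-w(Q')$.

Conversely, let $\delta=w(Q)-w(Q')$. Every pair $(SQ,SQ')$ lies in $\cM_\delta$, so $R=Q$ and $R'=Q'$, and every pair in $\cM_\delta$ has this form. Hence $C=\sum_S\gamma(S)=1$. This gives $A_\delta=\gamma(Q)$ and $B_\delta=\gamma(Q')$, and the remaining assertions follow.
\end{proof}

Define the \emph{depth} of a fork to be the largest weight of a root path to it. Different forks have different depths, and depth increases strictly along directed paths. By Lemma~\ref{match}, we can find the depth of the peak of each up-down path. So $\cD$ determines the forks, together with an order in which every fork precedes its ancestors. It remains to find the edges between them.

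\subsection{The Algorithm}

The following algorithm, {\sc Canonical Network}, takes $\cD$ as its input.

\begin{enumerate}[1.]
\item For each pair $x,y\in X$ and each atom $U$ of $\cD_{x,y}$, find the number $\delta$ in Lemma~\ref{match}. For each $(P,P')\in\cM_\delta$, compute $w(S)$ and $\gamma(S)$ from~\eqref{stem}, and list the pairs $(P,S)$ and $(P',S)$ under $U$.

\item Group the atoms $U$ according to the largest value of $w(S)$ listed under them. Create one fork for each group. The paths $S$ listed in the group are the root paths to this fork.

\item For each $x\in X$ and each atom $P$ of $\cD_{r,x}$, give $P$ the \emph{record} $(x,w(P),\gamma(P))$.

\item Process the forks $v$ in order of decreasing depth, as follows.
\begin{enumerate}[(a)]
\item For each pair $(P,S)$ listed in the group of $v$, let $(v',a,b)$ be the record of $P$. Create an edge from $v$ to $v'$ with weight $a-w(S)$ and probability $b/\gamma(S)$, unless this edge has already been created.
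\item For each edge $e=(v,v')$ and each root path $S$ to $v$, replace every record that begins with $(v',w(S)+w(e))$ by $(v,w(S),\gamma(S))$.
\end{enumerate}

\item For each distinct record $(v',a,b)$ that remains, create an edge from $r$ to $v'$ with weight $a$ and probability $b$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main1}]
We show that the algorithm returns $\cN^c$, which also proves uniqueness. Steps~1 and~2 are correct by Lemma~\ref{match}. For Step~4, we use the following invariant. The record of $P$ gives the last vertex, weight, and probability of the initial segment of $P$ ending at its first processed fork, or at its leaf if it contains no processed fork.

Suppose that the invariant holds when $v$ is reached. If $P$ passes through $v$, then the processed forks on $P$ are exactly the forks after $v$. So the record of $P$ describes $Se$, where $S$ is the segment of $P$ ending at $v$, and $e$ is the edge of $\cN^c$ by which $P$ leaves $v$. Therefore Step~4(a) creates only edges of $\cN^c$, with their correct weights and probabilities. By Lemma~\ref{firstedge}, it creates all the edges leaving $v$. A root path is determined by its weight, so Step~4(b) changes precisely the records of the paths through $v$, and restores the invariant. When all forks have been processed, each record describes the first edge of $\cN^c$ on the corresponding path. Hence Step~5 is correct.

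For the running time, there are at most $|\cD|^2$ pairs $(P,P')$ in total, and each is listed under at most one $U$. Thus Steps~1, 2, and~4(a) take $O(|\cD|^2\log|\cD|)$ operations using sorting and searching. There are at most $|\cD|$ forks. For a given fork, the paths $Se$ in Step~4(b) extend to distinct root paths to leaves, so there are at most $|\cD|$ of them. Step~4(b) therefore takes $O(|\cD|\log|\cD|)$ operations for each fork, and the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

The plan is to show that the first $m$ moments determine all later ones, and then to apply Theorem~\ref{main1}. We do this first for sums over paths that all start at the same vertex, and then show that the contributions of different peaks can be separated.

A \emph{bundle} is either the set of all root paths to a given leaf, or the set of all up-down paths that join two given leaves and have a given peak, provided this set is non-empty. For a bundle $\cB$ and $j\ge 1$, put
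$$u_j(\cB)=\sum_{B\in\cB}\gamma(B)\lambda(B)^j.$$

\begin{lemma}\label{recur}
Let $\cB$ and $\cB'$ be bundles in generic weighted networks $\cN$ and $\cN'$, and let $m\ge m(h(\cN))$. Then every $u_j(\cB)$ lies in the field $\QQ(u_1(\cB),\ldots,u_m(\cB))$. Furthermore, if $u_j(\cB)=u_j(\cB')$ for all $j\le m$, then this holds for all $j$.
\end{lemma}

\begin{proof}
Write $h=h(\cN)$ and $\varphi_j=u_{j+1}(\cB)/u_j(\cB)$. Take indeterminates $a(e)$ and $z(e)$ for the edges of $\cN$, extend them multiplicatively to paths, and put
$$V_j=\sum_{B\in\cB}a(B)z(B)^j\qquad\text{and}\qquad\Phi_j=V_{j+1}/V_j.$$

We first claim that the sequences $(\varphi_j)$ and $(\Phi_j)$ satisfy the same polynomial relations over $\QQ$. A relation among the $\Phi_j$ specialises to one among the $\varphi_j$, since all $u_j(\cB)$ are positive. Conversely, by genericity, a relation among the $\varphi_j$ holds identically in $\gamma$ and $\lambda$. Let $g(v)$ be the sum of $a(S)$ over all root paths $S$ to $v$, with $g(r)=1$. For each edge $e=(u,v)$, substitute
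$$\gamma(e)=a(e)g(u)/g(v)\qquad\text{and}\qquad\lambda(e)=z(e).$$
This is permitted because these values of $\gamma$ sum to one at each vertex. The factors $g$ telescope along directed paths, so $\gamma(B)/a(B)$ is the same for all $B\in\cB$. Hence $\varphi_j$ becomes $\Phi_j$, which proves the claim.

The substitution $a(e)\mapsto a(e)z(e)$ is a field automorphism taking $\Phi_j$ to $\Phi_{j+1}$. So, for every polynomial $R$ over $\QQ$ and every $i\ge 0$,
\begin{equation}\label{shift}
R(\varphi_1,\ldots,\varphi_p)=0\quad\Longleftrightarrow\quad R(\varphi_{1+i},\ldots,\varphi_{p+i})=0.
\end{equation}
The same is true of the ratios $\varphi'_j$ formed from $\cB'$.

Next we find a short recurrence. The union of the paths in $\cB$ is a connected graph of cycle rank $c\le 2h$, as it lies within the ancestors of at most two leaves. All its vertices have degree at least two, except possibly the two common ends of the paths. Cut this graph at those two ends and at all vertices of degree at least three. By counting degrees, there are at most $2c$ cut vertices other than the ends, and so there are $E\le 3c+1\le 6h+1$ resulting segments. Each path in $\cB$ is a union of segments. Taking the products of the $a(e)$ and of the $z(e)$ over each segment as new variables, $V_j$ becomes a polynomial of degree at most $(j+1)E$ in $2E$ variables.

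Let $F_p=\QQ(\Phi_1,\ldots,\Phi_p)$, and let $t$ be least such that $\Phi_{t+1}$ is algebraic over $F_t$. Then $t\le 2E$ and, by shifting, every $\Phi_j$ is algebraic over $F_t$. Choose a set $Y$ of $2E-t$ of the variables that extends $\Phi_1,\ldots,\Phi_t$ to a transcendence basis. The degree of the field of all $2E$ variables over $F_t(Y)$ is the number of solutions with $V_1\neq 0$ of the $t$ equations
$$V_j=c_jV_1\qquad(2\le j\le t+1)$$
in the remaining $t$ variables, for general values of the $c_j$ and of $Y$. These solutions are isolated, so B\'ezout's inequality bounds their number by $((t+2)E)^t$. Therefore, for all $p\ge t$,
$$[F_p:F_t]=[F_p(Y):F_t(Y)]\le((t+2)E)^t.$$
Each strict inclusion $F_p\subsetneq F_{p+1}$ at least doubles the left-hand side. Hence $F_{p+1}=F_p$ for some
$$p\le t+t\log_2((t+2)E)\le 4E\log_2(2E+2)\le m-2.$$

Thus there are polynomials $G$ and $H$ over $\QQ$ such that
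$$G(\varphi_1,\ldots,\varphi_p)\neq 0\qquad\text{and}\qquad G(\varphi_1,\ldots,\varphi_p)\,\varphi_{p+1}=H(\varphi_1,\ldots,\varphi_p).$$
By~\eqref{shift}, both statements survive every shift of the indices. So each later $\varphi_j$ is a rational function of its $p$ predecessors, and the first assertion follows.

Now suppose that $u_j(\cB)=u_j(\cB')$ for $j\le m$. Then $\varphi_j=\varphi'_j$ for $j\le p+1$, so the two statements also hold for the $\varphi'_j$. By~\eqref{shift} for $\cB'$, they again survive every shift. The two sequences of ratios therefore obey the same recurrence with the same initial values, and so they coincide. As $u_1(\cB)=u_1(\cB')$, this completes the proof.
\end{proof}

This argument does not apply to the set of all up-down paths joining two leaves, because the factor $\gamma(B)/a(B)$ then depends on the peak. The next lemma deals with this.

\begin{lemma}\label{separate}
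Let $K$ be a subfield of $\mathbb C$, and let $q\ge 1$ and $m\ge 2q$. Suppose that each of the lists $t_1,\ldots,t_q$ and $t'_1,\ldots,t'_{q'}$ is algebraically independent over $K$. Define vectors
$$y_i=(c_{ij}\,t_i^{\,j})_{j=1}^m\qquad\text{and}\qquad y'_i=(c'_{ij}\,(t'_i)^j)_{j=1}^m,$$
where all $c_{ij}$ and $c'_{ij}$ are non-zero elements of $K$. Then each $t_i$ is algebraic over the field generated by $K$ and the coordinates of $\sum_iy_i$. If $\sum_iy_i=\sum_iy'_i$, then $q=q'$ and, after reordering, $y_i=y'_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $J$ be the diagonal matrix with entries $1,\ldots,m$, and let $\partial_i=t_i\,\partial/\partial t_i$. Then $\partial_iy_i=Jy_i$, and $\partial_iy_s=0$ for $s\neq i$.

Every leading minor of the matrix with columns $Jy_i$ is non-zero, since different terms of its expansion involve different monomials in the $t_i$. By the Jacobian criterion, the coordinates of $\sum_iy_i$ have transcendence degree $q$ over $K$. This gives the first assertion. In the same way, the coordinates of $\sum_iy'_i$ have transcendence degree $\min(q',m)$.

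Now assume that the two sums are equal. Since $m>q$, we get $q'=q$, and the fields $K(t_1,\ldots,t_q)$ and $K(t'_1,\ldots,t'_q)$ have the same algebraic closure $L$ in $\mathbb C$. The derivations $\partial_i$, and their counterparts $\partial'_i$, extend to $L$.

The $2q$ vectors $y_i$ and $Jy_i$ are linearly independent over $L$. To see this, take the determinant of their first $2q$ coordinates, and expand it according to the pair of rows assigned to the columns $y_i,Jy_i$. The monomial $\prod_it_i^{4i-1}$ arises only when these rows are $2i-1$ and $2i$ for every $i$. Its coefficient is $\pm\prod_ic_{i,2i-1}c_{i,2i}$, which is non-zero.

Fix $l$ and apply $\partial'_l$ to the equality of the sums. This expresses $Jy'_l$ as a linear combination of the $Jy_s$. As $J$ is invertible, we have $y'_l=\sum_s\alpha_sy_s$ with $\alpha_s\in L$. Choose $i$ with $\alpha_i\neq 0$, put $\beta=(\partial_it'_l)/t'_l$, and apply $\partial_i$ to this last equation. We obtain
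$$\beta\sum_s\alpha_sJy_s=\sum_s(\partial_i\alpha_s)y_s+\alpha_iJy_i.$$
Comparing the coefficients of $Jy_i$ gives $\beta=1$, and comparing those of $Jy_s$ then gives $\alpha_s=0$ for $s\neq i$. So each $y'_l$ is a multiple of a single $y_i$. The $y'_l$ are linearly independent, so different values of $l$ give different values of $i$. The equality of the sums now forces every multiplier to be $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) Let $(\cN',w',\gamma')$ be generic and have the same matrices $D_1,\ldots,D_m$. For each leaf $x$, the number $M_j(r,x)$ is $u_j(\cB)$, where $\cB$ is the bundle of root paths to $x$. By Lemma~\ref{recur}, the two networks have the same values $M_j(r,x)$ for all $j$. A finitely supported distribution on $(0,1]$ is determined by its moments, so they have the same distribution $\cD_{r,x}$. It follows that the field
$$K=\QQ\bigl(\gamma(P),\lambda(P): P\text{ is a root path to a leaf}\bigr)$$
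is the same for both networks.

This field contains every inheritance probability. Indeed, let $e=(u,v)$, and let $x$ be a leaf equal to or below $v$. Then $\gamma(e)$ is the total probability of the root paths to $x$ through $e$, divided by the total probability of those through $v$.

For each fork $v$ of $\cN$, choose a root path $S_v$ to $v$, and put $t_v=\lambda(S_v)^{-2}$. These numbers are algebraically independent over $K$. For suppose that the $\lambda(S_v)$ satisfy a polynomial relation over $K$. By genericity, it holds identically in the parameters. Replace $\lambda(e)$ by $\lambda(e)g(v)/g(u)$ for each edge $e=(u,v)$, where $g$ is an indeterminate at each fork and is $1$ elsewhere. This fixes the generators of $K$ and multiplies each $\lambda(S_v)$ by $g(v)$. So the polynomial is zero.

Now fix distinct leaves $x$ and $y$, and let $\cB_v$ be the bundle of up-down paths joining them with peak $v$. If $U=(Q,Q')\in\cB_v$, then
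$$\lambda(U)=t_v\,\lambda(S_vQ)\,\lambda(S_vQ'),$$
and the last two factors lie in $K$. Therefore
\begin{equation}\label{peaks}
M_j(x,y)=\sum_vu_j(\cB_v)=\sum_vc_{vj}\,t_v^{\,j},
\end{equation}
where $v$ runs over the peaks for $x$ and $y$, and each $c_{vj}$ is a positive element of $K$. The network $\cN'$ gives a similar expression over the same field $K$.

In the subgraph of $\cN$ formed by the ancestors of $x$ and $y$, the out-degrees of the non-leaf vertices exceed one by a total of at most $2h(\cN)+1$. So there are at most $2h(\cN)+1\le m/2$ terms in~\eqref{peaks}. By Lemma~\ref{separate}, there is a bijection $v\mapsto v'$ between the peaks for $x$ and $y$ in the two networks such that $u_j(\cB_v)=u_j(\cB'_{v'})$ for all $j\le m$. By Lemma~\ref{recur}, this holds for all $j$. Summing over $v$ shows that the networks have the same values $M_j(x,y)$ for all $j$, and hence the same distribution $\cD_{x,y}$. Theorem~\ref{main1} now shows that they are equivalent.

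(ii) Let $X=\{x,y\}$, and let $\cN$ consist of a directed path $r,v_0,\ldots,v_h,x$ together with the edges $(v_i,y)$ for $0\le i\le h$. Then $h(\cN)=h$. The network is its own canonical form and has no non-trivial automorphism, so distinct weightings are inequivalent. It has $2h+3$ weights and $h$ free probabilities, while $D_1,\ldots,D_h$ contain only $3h$ numbers. By the constant rank theorem and Fubini's theorem, an analytic map from an open subset of ${\mathbb R}^{3h+3}$ to ${\mathbb R}^{3h}$ is not injective on any subset of full measure. In particular, it is not injective on the generic weightings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stack}]
Write $k=k(\cN)$. We first check that every vertex of $\cN$ with out-degree two is a fork. If not, take a lowest counterexample $u$, and let $c$ be the canonical vertex associated with it by Lemma~\ref{funnel}. Both children of $u$ lead to $c$, and $c$ has only one parent, so neither child is $c$. By the choice of $u$, all vertices strictly between $u$ and $c$ are reticulations. One of the two children of $u$ is not the parent of $c$, so it is a reticulation whose child is a reticulation. This is a contradiction.

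Thus $\cN^c$ is obtained by contracting the edge leaving each reticulation. It has $n-1+k$ forks and $2n-1+2k$ edges. Its values $\lambda(e)$ and its $k$ free probabilities are algebraically independent.

Let $F$ be the field generated by the entries of $M_1,\ldots,M_m$. By Lemma~\ref{recur}, $F$ contains every $M_j(r,x)$. Hence the numbers $\lambda(P)$ and $\gamma(P)$, for root paths $P$ to leaves, are algebraic over $F$. That is, the field $K$ of the previous proof is algebraic over $F$. By~\eqref{peaks} and Lemma~\ref{separate}, so is every $t_v$. If $S$ is a root path to a fork $v$, and $Q$ is a directed path from $v$ to a leaf, then $\lambda(S)=\lambda(S_v)\lambda(SQ)/\lambda(S_vQ)$. It follows that all parameters of $\cN^c$ are algebraic over $F$. So $F$ has transcendence degree $2n-1+3k$.

Suppose that $\cN'$ has $k'$ reticulations and $f'$ forks. The out-degrees of its non-leaf vertices exceed one by a total of $n-1+k'$, so $f'\le n-1+k'$. For generic parameters on $\cN'$, its moments are rational functions of its $k'$ free probabilities and of the numbers $\lambda(S)$, where $S$ is a root path to a fork or a leaf. Two root paths with the same end differ by an element of the cycle space, which has rank $k'$. So these numbers generate a multiplicative group of rank at most $k'+f'+n$. Specialising the parameters cannot increase the transcendence degree of the moments. Therefore
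$$2n-1+3k\le 2k'+f'+n\le 2n-1+3k'\le 2n-1+3k,$$
and equality holds throughout.

Consequently, every fork of $\cN'$ has out-degree two, and every other non-leaf vertex has out-degree one. So the canonical form of $\cN'$ is a network with $2n-1+2k$ edges and $k$ reticulations. The entries of $M_1,\ldots,M_m$ are polynomials in its $2n-1+3k$ free parameters, which must therefore be algebraically independent. This canonical form is thus generic, and Theorem~\ref{main2} shows that it is equivalent to $(\cN,w,\gamma)$.

Finally, suppose that $\cN'$ is binary. Its non-canonical vertices are exactly its reticulations, and the vertices of its canonical form have in-degree at most two. Hence $\cN'$ is obtained from $\cN^c$ by placing one reticulation above each vertex of in-degree two, and so is $\cN$.
\end{proof}

Corollary~\ref{stack} gives a consistent estimator of a generic stack-free network from loci of $m\ge m(h(\cN))$ sites. Given $L$ independent loci, return a binary network with the fewest reticulations among those that can fit every $M_j(x,y)$, for $j\le m$, to within $L^{-1/4}$ of its empirical value. The proof above allows the values $\lambda(e)$ on $\cN'$ to range over the closed interval $[0,1]$. By compactness, the true moments lie at a positive distance from those of each of the finitely many other binary networks with at most $k(\cN)$ reticulations. By Hoeffding's inequality, almost surely the empirical values are eventually within $L^{-1/4}$ of the true ones, and the estimator then returns $\cN$.

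\end{document}
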